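\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbf{P}}

\begin{document}

\title[Majority Defeats of Small Committees]{Majority Defeats of Small Committees with Distinct Challengers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An agenda assigns to each candidate one committee that this candidate is meant to defeat.
We prove that if committees have at most four members and the agenda has no short cycle of challenges, then there is an electorate in which every candidate is ranked above the whole of its committee by a strict majority.
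Equivalently, every digraph with out-degrees at most four and sufficiently large directed girth has fractional dichromatic number below two.
The girth required is an absolute constant, and in-degrees are unrestricted.
For committees of size $k$ we obtain any share of the vote below $\phi_k$, where $\phi_1=1$ and $\phi_{k+1}=\phi_k-\phi_k^2/4$.
This answers the one-committee-per-challenger version of the question whether four candidates can always resist a majority.
It does not answer the original question, in which all committees must be defeated at once.
\end{abstract}

\maketitle

{\footnotesize \textbf{JEL Classification}: D71, C65}

\section{Introduction}

Majority rule places no restriction on contests between two candidates: any pattern of pairwise defeats is produced by some electorate \citep{McGarvey1953}.
Contests between a candidate and a \emph{committee} are different.
A challenger defeats a committee only if a majority ranks it above every member, and this is a demanding requirement.
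A committee that no challenger defeats is a \emph{Condorcet winning set} \citep{Elkind2015}, and every election has one with at most five members \citep{Song2026}.
Whether four members always suffice is open.
According to \citet{Karabekyan2026}, three are now known not to suffice, and the best reported constructions defeat every committee of four with a share of the vote slightly above $0.4982$.

An election refuting the number four would have to do two things.
It would have to make many interlocking defeats of four-member committees happen together, each with more than half of the vote.
It would also have to reuse challengers, since there are more committees than candidates.
This paper deals with the first requirement.
We fix an \emph{agenda}, which tells each candidate the one committee it is to defeat, and we ask whether some electorate carries out all of these defeats.
We show that for committees of up to four members the answer is yes, unless the agenda contains a short cycle of challenges.

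We fall short of the original problem.
Our proof uses the fact that each candidate has a single committee to defeat, so it neither produces an election without a Condorcet winning set of size four nor improves the figure $0.4982$.

An example shows why cycles matter.
Take seven candidates labelled modulo $7$, and let candidate $i$ challenge the committee $\{i+1,i+2,i+4\}$.
Of any two candidates, one sits on the committee of the other.
If a voter supported four challengers, the best ranked of them would therefore have the other three as its committee.
But the three members of a committee challenge one another in a cycle, and no ranking supports all three.
Each voter thus supports at most three challengers, and some challenger receives at most $3/7$ of the vote.
Our result says that, for committees of size at most four, every obstruction to a majority involves a cycle of bounded length.

The argument has three steps.
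First, we restate the problem in terms of acyclic sets in a digraph with weighted vertices.

Second, we treat agendas in which each candidate sits on a bounded number of committees.
We generate a voter by a sequence of lotteries, in which a candidate is sent either to the top part or to the bottom part of the ranking.
When a candidate is sent to the top with probability $p$, those who challenge it are promised a lottery with nearly the same probability.
When it is sent to the bottom, they have one member fewer to beat.
A challenger facing $j$ members is then guaranteed about
\[
\min_{p\in[0,1]}\big\{p^2+(1-p)\phi_{j-1}\big\}=\phi_{j-1}-\phi_{j-1}^2/4 ,
\]
whatever the value of $p$.
A challenger with one member left shares that member's lottery and almost never loses.
This allows the recursion to start from $\phi_1=1$, which is what lifts the fourth term above one half.

Third, we remove the bound on membership.
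A candidate who sits on very many committees is either cheap to give up or much heavier than most of its challengers.
After discarding little weight, we can arrange that no cycle joins candidates of very different weights.

\subsection*{Related literature.}

The paper connects with three lines of work: (i) undominated committees, (ii) acyclic sets in digraphs, and (iii) sequential random selection.
First, \citet{Charikar2025} proved that six candidates always form a Condorcet winning set, and gave elections, due to Zbarsky, in which every committee of size $k$ is opposed by a share close to $2/(k+1)$.
\citet{Song2026} proved that some committee of size $k$ always faces opposition at most $\min_{t\in[0,1]}\{1-t+t^k\}$; see also the exposition of \citet{Charikar2026}.
The realization of prescribed pairwise defeats goes back to \citet{McGarvey1953}, and \citet{Alon2002} studies the margins that can be attained.

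Second, \citet{Colinot2026} relate undominated committees to the fractional dichromatic number, and we use their way of turning an acyclic set into a ranking.
For out-degrees at most $k$, a uniformly random ranking gives each challenger a share of at least $1/(k+1)$.
Shares close to one follow from \citet{Seymour1995} when the directed girth is much larger than $\log n\log\log n$, where $n$ is the number of vertices.
Our girth does not grow with $n$.
We know of no earlier bound above one half for out-degree four in this regime.

Third, letting a candidate pass its probability on to its challengers is an idea close to the frozen percolation of \citet{Aldous2000}.
Sequential random selection with a martingale attached to each vertex is used for independent sets by \citet{MartinssonSteiner2025} and \citet{Martinsson2025}.
Merging a vertex of out-degree one with its successor is a classical reduction for feedback vertex sets \citep{LevyLow1988}.
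Our third step applies the shifting technique of \citet{Baker1994} to the logarithms of the weights.
The only result that we use without proof is the minimax theorem for finite games.

\medskip

Section~\ref{sec:agendas} defines agendas and states the main theorem.
Section~\ref{sec:bounded} presents the algorithm for bounded membership.
Section~\ref{sec:general} treats arbitrary membership and shows that a bound on committee size is necessary.
Section~\ref{sec:conclusion} returns to Condorcet winning sets.
The appendices contain the proofs.

\section{Agendas and Their Realization}
\label{sec:agendas}

\subsection{Motivation and Definition}

Let $V$ be a finite set of candidates.
An \emph{agenda} assigns to each $v\in V$ a possibly empty committee $S(v)\subseteq V\setminus\{v\}$.
We identify it with the digraph that has an arc $v\to u$ for each $u\in S(v)$, and we write $d(v)=|S(v)|$.
The \emph{membership} of $u$ is its in-degree, that is, the number of committees on which it sits.
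All paths and cycles are directed.
The agenda has \emph{girth greater than $g$} if it has no cycle of length at most $g$.

A voter is a strict linear order on $V$.
The voter \emph{supports} $v$ if she ranks $v$ above every member of $S(v)$.

\begin{definition}
An electorate \emph{realizes} the agenda with shares $(c_v)_{v\in V}$ if, for every $v$, a fraction at least $c_v$ of its voters support $v$.
\end{definition}

Set $\phi_0=\phi_1=1$ and
\begin{equation}\label{eq:phi}
\phi_j=\phi_{j-1}-\phi_{j-1}^2/4\qquad(j\ge2).
\end{equation}
This sequence is positive and nonincreasing, with
\[
\phi_2=\frac34,\qquad \phi_3=\frac{39}{64},\qquad \phi_4=\frac{8463}{16384}>0.5165 .
\]

\begin{theorem}\label{thm:main}
For all integers $k\ge1$ and $M\ge2$ there is an integer $g=g(k,M)$ with the following property.
Every agenda with committees of size at most $k$ and girth greater than $g$ is realized by a finite electorate with shares
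\[
c_v=\phi_{d(v)}-4/M .
\]
\end{theorem}

Taking $k=4$ and $M=250$ gives $c_v>0.5005$, and hence:

\begin{corollary}\label{cor:majority}
There is an absolute constant $g$ such that every agenda with committees of size at most four and girth greater than $g$ is realized by strict majorities.
\end{corollary}

\subsection{Comparison with Acyclic Sets}

A set $W\subseteq V$ is \emph{acyclic} if it contains no cycle.
The candidates supported by one voter form an acyclic set, because her ranking strictly descends along every arc between them.
Conversely, given an acyclic set $W$, rank $W$ first, so that every arc inside $W$ points downward, and rank the other candidates last.
This voter supports every candidate in $W$.

The \emph{fractional dichromatic number} of a digraph is the least $\chi$ such that some random acyclic set contains each vertex with probability at least $1/\chi$.
Theorem~\ref{thm:main} therefore has the following graph-theoretic form.

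\begin{corollary}\label{cor:dichromatic}
For all $k\ge1$ and $\varepsilon>0$, every digraph with out-degrees at most $k$ and girth greater than a constant depending only on $k$ and $\varepsilon$ has fractional dichromatic number at most $1/\phi_k+\varepsilon$.
\end{corollary}

For example, suppose that a digraph of large girth carries arbitrary nonnegative vertex weights.
If its out-degrees are at most two, it can be made acyclic by deleting a fraction $1/4+\varepsilon$ of the weight.
If they are at most four, a fraction $0.484$ is enough.

\section{Realization: the Case of Bounded Membership}
\label{sec:bounded}

\subsection{Statuses and promises.}

Fix an integer $m\ge1$ and let $\delta=1/m$.
At each stage of the algorithm, a candidate is \emph{idle}, \emph{pending}, \emph{high} or \emph{low}.
The last two statuses are final.
Idle and pending candidates are \emph{undecided}.
A pending candidate holds a \emph{promise} in $[0,1]$, which is its probability of becoming high.
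The \emph{current degree} of an idle candidate is the number of undecided members of its committee.
Some low candidates are also marked as \emph{cleared}.

Let $y$ be pending.
A \emph{follower} of $y$ is a candidate $x$ with a path
\[
x=x_i\to x_{i-1}\to\dots\to x_1\to x_0=y,\qquad i\ge1,
\]
in which $x_1,\dots,x_i$ are all idle and have current degree one.
This path is unique, because each step is forced and $y$ is not idle.
We call $i(x)=i$ the \emph{depth} of $x$ and $x_{i-1}$ its \emph{successor}, and we set $i(y)=0$.
Let $T(y)$ consist of $y$ and its followers.

\subsection{The algorithm.}

We write $a^+=\max\{a,0\}$.

\begin{algorithm}\label{alg:main}
Start with every candidate idle.
At each step, apply the first of the following four rules that is applicable, choosing among eligible candidates by a fixed order.

\underline{Clearing}:
If an idle candidate has current degree zero, make it low and cleared.

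\underline{Drawing}:
If a candidate $y$ is pending, let $q$ be its promise and set
\[
q_x=\big(q-i(x)\delta\big)^+\qquad\text{for }x\in T(y).
\]
Draw a fresh uniform variable $U\in(0,1)$.
\begin{enumerate}[label=(\alph*),topsep=0pt,itemsep=0pt]
\item Each $x\in T(y)$ becomes high if $U<q_x$, and low otherwise.
A follower that becomes low is cleared if its successor also becomes low.
\item For each idle $v\notin T(y)$ with $S(v)\cap T(y)\ne\emptyset$, let
\[
p_v=\max\{q_x: x\in S(v)\cap T(y)\}.
\]
If $U<p_v$, then $v$ becomes pending with promise $(p_v-\delta)^+$.
Otherwise it remains idle.
\end{enumerate}
Pending candidates other than $y$ keep their promises.

\underline{Seeding}:
If an idle candidate has current degree $j\ge2$, make it pending with promise $\phi_j$.

\underline{Stopping}:
The set $Z$ of undecided candidates now consists of idle candidates of current degree one, so its cycles are disjoint.
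Delete one uniformly random candidate from each of these cycles, and call the remaining set $Z'$.
Return the set $W$ consisting of the high candidates, the cleared candidates and $Z'$.
\end{algorithm}

Every step except the last advances the status of some candidate, so the algorithm ends after at most $2|V|+1$ steps.
The decrement $\delta$ costs each candidate little.
In exchange, the promises descending from one seed run out after $m$ arcs.

\begin{theorem}\label{thm:bounded}
Let $\Delta\ge2$.
Suppose that every membership is at most $\Delta$ and that the girth is greater than $\Delta^m$.
Then the output $W$ of Algorithm~\ref{alg:main} is always acyclic, and
\[
\Prob(v\in W)\ge\phi_{d(v)}-d(v)/m\qquad\text{for every }v\in V .
\]
\end{theorem}

The algorithm uses no independence between the fates of different members of a committee.
In particular, committees may overlap in any way, and the underlying undirected graph may have many short cycles.

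\section{Realization: the General Case}
\label{sec:general}

\subsection{Removing the Bound on Membership}

By the minimax theorem (Appendix~\ref{apx:weights}), it suffices to find one acyclic set of large weight for each weighting of the candidates.
Once the weights are given, large memberships can be eliminated at small cost.
We write $w(X)=\sum_{v\in X}w_v$.

\begin{lemma}\label{lem:bands}
Let $k\ge1$ and $M\ge2$ be integers, and let $\Delta=(kM)^{M+1}$.
Let $D$ be an agenda with committees of size at most $k$, and let $w$ be positive weights with $w(V)=1$.
There are a set $X\subseteq V$ and a subdigraph $D'$ of $D$ with vertex set $V\setminus X$ such that:
\begin{enumerate}[label=(\roman*),topsep=0pt,itemsep=0pt]
\item $w(X)\le3/M$;
\item every membership in $D'$ is at most $\Delta$;
\item every cycle of $D$ that avoids $X$ is a cycle of $D'$.
\end{enumerate}
\end{lemma}

Theorem~\ref{thm:main} follows by running Algorithm~\ref{alg:main} on $D'$.
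The resulting girth bound is $g(k,M)=(kM)^{kM(M+1)}$, which we have not tried to optimize.

\subsection{Larger Committees}

The example in the introduction shows that the girth assumption in Corollary~\ref{cor:majority} cannot be dropped.
Neither can the assumption on committee size.

\begin{theorem}\label{thm:large}
For every $g$ there is an agenda with committees of size at most $15$ and girth greater than $g$ such that, in every electorate, some challenger is supported by fewer than half of the voters.
\end{theorem}

The largest committee size for which large girth guarantees a majority realization thus lies between $4$ and $14$.
We do not determine it, and we do not claim that the shares $\phi_k$ are optimal.

\section{Conclusion}
\label{sec:conclusion}

We end with what the result says about Condorcet winning sets.
The bound of five can be proved by averaging, as \citet{Colinot2026} recall.
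One supposes that each committee $S$ is defeated by a challenger $h(S)$, and then exhibits a distribution over committees under which no single ranking places $h(S)$ above $S$ with probability greater than one half.
Corollary~\ref{cor:majority} restricts any such argument for committees of four.
If $h$ is injective on the support of the distribution and the resulting agenda has large girth, then some ranking does succeed with probability greater than one half.
The distribution would therefore have to exploit short cycles or the reuse of challengers.

Reuse of challengers is also what our proof leaves out.
Lemma~\ref{lem:bands} charges each discarded candidate to one of its challengers, and this works because a challenger has at most $k$ arcs.
In a full election that bound is lost.
Whether every election has a Condorcet winning set of size four remains open.

\appendix

\section{Weights and Electorates}
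\label{apx:weights}

\begin{lemma}\label{lem:minimax}
Let $(c_v)_{v\in V}$ be rational.
Suppose that for all positive weights $w$ with $w(V)=1$ there is an acyclic set $W$ with $w(W)\ge\sum_vw_vc_v$.
Then a finite electorate realizes the agenda with shares $(c_v)$.
\end{lemma}

\begin{proof}
Consider the finite zero-sum game in which the maximizer chooses an acyclic set $W$, the minimizer chooses a candidate $v$, and the payoff is $\mathbf 1(v\in W)-c_v$.
The maximizer's best-response payoff is continuous in the minimizer's mixed strategy.
By assumption it is nonnegative at every strictly positive mixed strategy, and hence at every mixed strategy.
By the minimax theorem, some distribution over acyclic sets contains each $v$ with probability at least $c_v$.
These requirements form a feasible system of linear inequalities with rational coefficients, so the distribution can be taken rational.
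Turn each acyclic set into a ranking as in Section~\ref{sec:agendas}, and clear denominators.
\end{proof}

\section{Proofs}
\label{apx:proofs}

\subsection*{Proof of Theorem~\ref{thm:bounded}}

A \emph{round} begins with an application of the seeding rule and lasts until the next such application, or until the algorithm stops.
The candidate made pending at the start of the round is its \emph{seed}.
Every drawing takes place in some round.
Since drawing has priority over seeding and stopping, no candidate is pending when a round ends.

\begin{claim}\label{cl:idle}
An idle candidate has no high member.
If $v\to u$ and both candidates are eventually high, then $v$ becomes high in the same round as $u$ or in an earlier round.
\end{claim}

\begin{proof}
Consider the drawing in which $u\in T(y)$ becomes high, so that $U<q_u$, and let $v\to u$ be undecided just before it.
If $v\in T(y)$, then $v$ is decided in this drawing.
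If $v\notin T(y)$ is pending, it remains pending.
If $v\notin T(y)$ is idle, then $p_v\ge q_u>U$, so it becomes pending.
In no case is $v$ idle afterwards, and no candidate ever returns to the idle status.
This proves the first assertion.
The second follows because all pending candidates are decided before the round ends.
\end{proof}

\begin{claim}\label{cl:size}
At most $\Delta^m$ candidates become high in any one round.
\end{claim}

\begin{proof}
Let $s$ be the seed.
We show by induction that a candidate that receives a positive promise $r$, or a positive threshold $q_x=r$, in this round has a path to $s$ with at most $(1-r)/\delta$ arcs.
This is true of $s$.
If a follower $x$ of $y$ has a positive threshold, that threshold is the promise of $y$ minus $i(x)\delta$, and $x$ reaches $y$ in $i(x)$ arcs.
If a newly pending candidate has a positive promise, that promise is $q_x-\delta$ for some member $x$ of its committee.
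This completes the induction.

A candidate can become high only with a positive threshold, so it has a path to $s$ with fewer than $m$ arcs.
There are at most $1+\Delta+\dots+\Delta^{m-1}\le\Delta^m$ such candidates.
\end{proof}

\begin{claim}\label{cl:acyclic}
The output $W$ is acyclic.
\end{claim}

\begin{proof}
A cleared candidate was idle until the step at which it became low.
By Claim~\ref{cl:idle}, all of its previously decided members were low.
If it was cleared in a drawing, its only other member is its successor, which became low in the same drawing and has smaller depth.
Every arc inside $W$ that leaves a cleared candidate therefore leads to another cleared candidate, which was decided either earlier, or simultaneously and at a smaller depth.
Hence no cycle in $W$ contains a cleared candidate.

By Claim~\ref{cl:idle}, every member of the committee of a candidate in $Z$ is low or belongs to $Z$.
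A cycle in $W$ that meets $Z'$ would thus lie inside $Z'$, which is acyclic by construction.

Finally, consider a cycle of high candidates.
By Claim~\ref{cl:idle}, the index of the round does not decrease along its arcs, so all of its candidates became high in the same round.
By Claim~\ref{cl:size}, its length is at most $\Delta^m$, contrary to the girth assumption.
\end{proof}

To bound the probabilities, let $\psi_j=\phi_j-j\delta$.
This sequence is decreasing, with $\psi_0=1$ and $\psi_1=1-\delta$.
For $j\ge2$ and $p\in[0,1]$, equation~\eqref{eq:phi} gives
\[
p^2+(1-p)\phi_{j-1}=\phi_j+\big(p-\phi_{j-1}/2\big)^2\ge\phi_j ,
\]
and consequently
\begin{equation}\label{eq:step}
p\,(p-\delta)^++(1-p)\,\psi_{j-1}
\ge\phi_j-\delta\big(p+(1-p)(j-1)\big)\ge\psi_j .
\end{equation}
Fix a candidate $v$.
Before the stopping step, define its \emph{value} by
\[
Y=\begin{cases}
\psi_j&\text{if $v$ is idle with current degree $j$,}\\
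q&\text{if $v$ is pending with promise $q$,}\\
1&\text{if $v$ is high or cleared,}\\
0&\text{if $v$ is low and not cleared.}
\end{cases}
\]
After the stopping step, let $Y=\mathbf 1(v\in W)$.

\begin{claim}\label{cl:submartingale}
Conditionally on the past, no step decreases the expectation of $Y$.
\end{claim}

\begin{proof}
The value of a decided candidate never changes.
The value of a pending candidate changes only in its own drawing, where it becomes $1$ with probability equal to its promise and $0$ otherwise.
It remains to consider an idle $v$, with current degree $j$.

\emph{Clearing.}
If $v$ is the candidate cleared, its value is $1$ before and after.
Otherwise its current degree can only decrease, which does not lower its value.

\emph{Seeding.}
If $v$ is the seed, its value moves from $\psi_j$ to $\phi_j\ge\psi_j$.
Otherwise it is unchanged, since the seed remains undecided.

\emph{Drawing, with $v\in T(y)$.}
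Here $v$ is a follower and $Y=1-\delta$.
Let $x$ be its successor.
Then $v$ becomes high or cleared unless $q_v\le U<q_x$.
Since $q_x-q_v\le\delta$, its expected new value is at least $1-\delta$.

\emph{Drawing, with $v\notin T(y)$.}
If $S(v)\cap T(y)=\emptyset$, its value is unchanged.
Otherwise $j\ge2$, since $j=1$ would make $v$ a follower.
With probability $p_v$, it becomes pending with promise $(p_v-\delta)^+$.
With probability $1-p_v$, all of its members in $T(y)$ become low and it remains idle with current degree at most $j-1$.
By \eqref{eq:step}, its expected new value is at least $\psi_j$.

\emph{Stopping.}
Here $j=1$ and $Y=1-\delta$.
Every cycle has length greater than $\Delta^m\ge m$, so $v$ is deleted with probability at most $\delta$.
\end{proof}

The number of steps is bounded, the initial value is $\psi_{d(v)}$, and the final value is $\mathbf 1(v\in W)$.
Claim~\ref{cl:submartingale} therefore gives $\Prob(v\in W)\ge\phi_{d(v)}-d(v)/m$.
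Together with Claim~\ref{cl:acyclic}, this proves the theorem.
\qed

\subsection*{Proof of Lemma~\ref{lem:bands}}

Let $K=kM$, so that $\Delta=K^{M+1}$.
We discard three sets, each of weight at most $1/M$.

Let $X_1$ be the set of candidates $u$ for which there is an arc $v\to u$ with $w_u<w_v/K$.
Each $v$ has at most $k$ arcs, so $w(X_1)\le k/K=1/M$.
Define the \emph{level} $\ell(v)=\lfloor\log_Kw_v\rfloor$.
Every arc $v\to u$ with $u\notin X_1$ satisfies
\begin{equation}\label{eq:level}
\ell(u)\ge\ell(v)-1 .
\end{equation}

Choose a residue $r\in\{0,\dots,M-1\}$ such that $X_2=\{v:\ell(v)\equiv r\pmod M\}$ has weight at most $1/M$.
Define the \emph{band} $b(v)=\lfloor(\ell(v)-r)/M\rfloor$.
Let $v\to u$ be an arc with both ends outside $X_1\cup X_2$.
Since $v\notin X_2$, we have $\ell(v)-r\ge Mb(v)+1$.
By \eqref{eq:level}, $\ell(u)-r\ge Mb(v)$, that is, $b(u)\ge b(v)$.
Every cycle avoiding $X_1\cup X_2$ therefore lies in a single band.

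Let $X_3$ be the set of candidates $u$ that receive more than $\Delta$ arcs from their own band.
Weights in one band differ by a factor less than $K^M$, so each $u\in X_3$ satisfies
\[
w_u\le\frac{K^M}{\Delta}\sum_{v:\,v\to u}w_v=\frac1K\sum_{v:\,v\to u}w_v .
\]
Summing over $u$ gives $w(X_3)\le k/K=1/M$.

Let $X=X_1\cup X_2\cup X_3$, and let $D'$ consist of the candidates outside $X$ and those arcs between them whose ends lie in the same band.
Properties (i)--(iii) follow.
\qed

\subsection*{Proof of Theorem~\ref{thm:main}}

Set $\Delta=(kM)^{M+1}$, $m=kM$ and $g=\Delta^m$.
Fix positive weights with $w(V)=1$, and take $X$ and $D'$ from Lemma~\ref{lem:bands}.
The agenda $D'$ has memberships at most $\Delta$ and girth greater than $\Delta^m$, and its committees are subsets of the original ones.
Since $(\phi_j)$ is nonincreasing, Theorem~\ref{thm:bounded} yields a random set $W\subseteq V\setminus X$, acyclic in $D'$, with
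\[
\Prob(v\in W)\ge\phi_{d(v)}-k/m=\phi_{d(v)}-1/M\qquad(v\notin X).
\]
By property (iii), $W$ is also acyclic in the original agenda.
Since $\phi_j\le1$, its expected weight is at least
\[
\sum_{v\notin X}w_v\phi_{d(v)}-\frac1M
\ge\sum_{v\in V}w_v\phi_{d(v)}-w(X)-\frac1M
\ge\sum_{v\in V}w_v\Big(\phi_{d(v)}-\frac4M\Big).
\]
Some outcome of $W$ has at least this weight, and Lemma~\ref{lem:minimax} completes the proof.
\qed

\subsection*{Proof of Theorem~\ref{thm:large}}

Let $n$ be a large multiple of $1000$.
Each of $n$ candidates draws $15$ targets independently and uniformly from all candidates, and receives an arc to each.

Fix disjoint sets $A$ and $B$ of size $0.249n$.
The probability that no arc leads from $B$ to $A$ is $0.751^{15\cdot0.249n}\le e^{-1.069n}$.
The number of such pairs $(A,B)$ is at most $e^{Hn}$, where
\[
H=-2\cdot0.249\ln0.249-0.502\ln0.502<1.039 .
\]
With probability tending to one, every such pair therefore has an arc from $B$ to $A$.
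In that event there is no acyclic set of size $0.498n$.
Indeed, such a set could be ordered with all its arcs pointing downward, and its upper and lower halves would form a pair with no arc from $B$ to $A$.

The expected number of cycles of length at most $g$, loops included, is at most $N=\sum_{\ell=1}^g15^\ell$.
For large $n$, some outcome has at most $2N$ such cycles and no acyclic set of size $0.498n$.
Delete one candidate from each short cycle.
The result is an agenda with at least $n-2N$ candidates, committees of size at most $15$ and girth greater than $g$.
Each voter supports an acyclic set, and hence fewer than $0.498n$ candidates.
For large $n$ this is less than half of the remaining candidates.
Averaging over the voters, some candidate is supported by fewer than half of them.
\qed

\end{document}
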